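\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcs}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{On forcings that produce all phase-lock areas for every non-sinusoidal vector field on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
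\maketitle

\begin{abstract}
A phase-lock area of the family of equations $\dot x=v(x)+A+Bf(t)$ on the two-torus is a level set of the rotation number that has interior points in the $(A,B)$-plane. If $v(x)=a\sin mx+b\cos mx+c$, such areas occur only at multiples of $\frac1m$. A.~Glutsyuk and L.~Rybnikov proved that for any other analytic $v$ one can construct an analytic forcing $f$, depending on $v$, for which they occur at all rational numbers. We prove that the forcing $f(t)=\cos t$ already has this property, for all such $v$ at once, and that $v$ need only be smooth. The same holds for every $f$ in an explicit set, independent of $v$, which is open and dense among smooth functions and among trigonometric polynomials of any given positive degree. We also show that no rational area narrows faster than every power of $|B|^{-1}$ as $|B|\to\infty$. For analytic $v$ and all but countably many $B$, the rotation number as a function of $A$ has a step at each rational value.
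\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $v$ and $f$ be real smooth (that is, $C^\infty$) functions on the circle $S^1=\rr/2\pi\zz$. This paper deals with the family
\begin{equation}\label{fam}
\dot x=v(x)+A+Bf(t),\qquad (A,B)\in\rr^2,
\end{equation}
and with its rotation number $\rho(A,B)=\lim_{t\to+\infty}x(t)/t$. A level set $\{\rho=r\}$ having interior points is called the {\it phase-lock area} with rotation number $r$. For $f(t)=\cos t$ the family describes an overdamped Josephson junction with current-phase relation $-v$ under a monochromatic drive. The horizontal sections of the phase-lock areas are then the Shapiro steps. See \cite{G26} for a recent overview of the classical case $v(x)=\sin x$.

We call the field $v$ {\it sinusoidal} if
\begin{equation}\label{sinus}
v(x)=a\sin mx+b\cos mx+c\quad\text{for some } a,b,c\in\rr,\ m\in\mathbb N.
\end{equation}
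For these fields (\ref{fam}) reduces to a Riccati equation, and most phase-lock areas are absent. This quantization effect is due to V.~M.~Buchstaber, O.~V.~Karpov and S.~I.~Tertychnyi.

\begin{theorem}[\cite{BKT,IRF}; see \cite{GR} for $m>1$]\label{quant}
If $v$ is given by (\ref{sinus}), then, whatever $f$ is, the rotation number of each phase-lock area of (\ref{fam}) lies in $\frac1m\zz$.
\end{theorem}

A.~Glutsyuk and L.~Rybnikov obtained the following converse.

\begin{theorem}[\cite{GR}]\label{gr}
To each analytic non-sinusoidal $v$ there corresponds an analytic $f$ for which every rational number is the rotation number of a phase-lock area of (\ref{fam}).
\end{theorem}

Their forcing depends on $v$. They show that one given rational number is realized by generic trigonometric polynomials of sufficiently high degree, and then take a limit of polynomials of growing degrees. This does not decide the question for any forcing prescribed in advance.

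For $f(t)=\cos t$ the closest work is that of P.~N.~Tsarev and Ya.~V.~Fominov \cite{TF}. They argue by perturbation theory, on the physical level of rigor, that the two harmonics $\sin x$ and $\sin2x$ together generate all the fractional steps. They compute the leading terms for the denominators up to $5$ and for the rotation numbers $\pm\frac1q$, where they recover a formula of Yu.~S.~Ilyashenko, D.~A.~Ryzhov and D.~A.~Filimonov \cite{IRF}. The general case is inferred from the harmonics that appear in higher orders.

We show that the forcing does not have to be adapted to $v$.

\begin{definition}\label{adm}
Let $\bar f$ denote the mean value of a smooth function $f:S^1\to\rr$. We say that $f$ is {\it admissible} if all the zeros of $f-\bar f$ are simple, and a primitive of $f-\bar f$ has exactly one point of global maximum and exactly one point of global minimum in $S^1$.
\end{definition}

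For instance, $f$ is admissible whenever $f-\bar f$ has just two zeros, both simple.

\begin{theorem}\label{main}
Let $f$ be any admissible function, for example $f(t)=\cos t$, and let $v$ be any smooth non-sinusoidal field. Then every rational number is the rotation number of a phase-lock area of (\ref{fam}).
\end{theorem}

Together with Theorem \ref{quant} this gives a criterion: for an admissible forcing, some rational phase-lock area is missing if and only if $v$ is sinusoidal.

\begin{remark}\label{generic}
Admissibility is a $C^1$-open condition. Moreover, for every smooth $f$ the function $f+c_1\cos t+c_2\sin t$ is admissible for almost all $(c_1,c_2)$. Indeed, the pairs that produce a multiple zero lie on a smoothly parametrized curve. The maximum of the primitive is a convex function of $(c_1,c_2)$, hence differentiable almost everywhere, and at each point of differentiability the maximizer is unique. The minimum is treated in the same way. Thus the admissible functions are open and dense among smooth functions, among analytic functions, and among trigonometric polynomials of degree at most $D$, for each $D\geq1$. In particular, Theorem \ref{main} contains Theorem \ref{gr}.
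\end{remark}

We deduce Theorem \ref{main} from a quantitative statement. Let $\Delta_r(B)$ be the length of the segment $\{A\mid\rho(A,B)=r\}$.

\begin{theorem}\label{width}
Let $v$ be smooth and non-sinusoidal, and let $r\in\qq$. There is a number $n=n(v,r)\in\mathbb N$ such that for every admissible $f$
\begin{equation}\label{limsup}
\limsup_{|B|\to\infty}|B|^{n/2}\Delta_r(B)>0 .
\end{equation}
If $v$ is not a trigonometric polynomial, one can take $n=2$ for all $r$.
\end{theorem}

\begin{corollary}\label{stair}
Let $f$ be admissible and let $v$ be analytic and non-sinusoidal. For each $r\in\qq$ the function $\Delta_r$ has finitely many zeros in every bounded interval. Hence, for all $B$ outside a countable set, the function $A\mapsto\rho(A,B)$ takes each rational value on a segment of positive length.
\end{corollary}

\begin{remark}
No smallness of $v$ is assumed. Rescaling the time, we obtain the same results for the forcings $f(\Omega t)$ with $f$ admissible and any frequency $\Omega>0$, the rotation number being measured in units of $\Omega$. We do not know whether Theorem \ref{main} extends to all non-constant $f$.
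\end{remark}

\subsection{Plan of the paper and sketch of proof of Theorem \ref{width}}

In Subsection 1.3 we derive Theorem \ref{main} and Corollary \ref{stair} from Theorem \ref{width}. The latter is proved in Section 2. The proof in \cite{GR} uses the freedom in $f$ to approximate products of flows. With $f$ fixed, the only freedom left is $B$, and we let it tend to infinity. Write $r=\frac pq$ in lowest terms, $q\geq1$, and
$$v(x)=\sum_ka_ke^{ikx},\qquad \mcs=\{k\neq0\mid a_k\neq0\}=-\mcs .$$

Step 1 (Subsection 2.1). Up to an error $o(|B|^{-n/2})$, the width $\Delta_r(B)$ equals the oscillation of the $n$-th partial sum of a perturbation series, regarded as a function of the initial phase. So it suffices to find one non-constant Fourier mode of this sum whose coefficient is not $o(|B|^{-n/2})$.

Step 2 (Subsection 2.2). If $\mcs$ contains a multiple of $q$, the first order suffices. Otherwise, if $\mcs$ is infinite, it contains two positive numbers congruent modulo $q$, and they resonate in the second order. We show that cancellation among the second order terms contradicts the rapid decay of the $a_k$.

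Step 3 (Subsection 2.3). If $\mcs$ is finite, the Fourier coefficients in question are entire functions of $B$ of exponential type. The Phragm\'en--Lindel\"of principle allows us to test their decay on the imaginary axis. There, for a suitable mode, a single monomial in the $a_k$ dominates, and it involves only the two highest harmonics of $v$. We compute its asymptotics. Depending on an arithmetic condition, the leading constant is either visibly non-zero or given by a combination $e_m$ of Gaussian moments.

Step 4 (Subsection 2.4). We prove that the numbers $e_m$ do not all vanish, by continuing their generating function many times around one of its branch points.

The series in Step 1 is the usual Lindstedt series of higher order Melnikov theory, see \cite{GBD}. For the present equation it is used in \cite{TF} with $v$ small. Its first term was justified for large $B$, in the case of the Josephson equation, by A.~Klimenko and O.~Romaskevich \cite{KR}, and Lemma \ref{oscil} is a version of their estimate. The substitution in Step 3 is the Riccati reduction that underlies Theorem \ref{quant}. The use of monodromy in Step 4 follows a classical idea from the theory of Abelian integrals.

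\subsection{Rotation numbers and widths of phase-lock areas}

Set $T=2\pi q$. By Poincar\'e's theory (see \cite[\S11]{Ar}), $\rho(A,B)=r$ if and only if (\ref{fam}) has a solution $x:\rr\to\rr$ with
\begin{equation}\label{per}
x(T)=x(0)+2\pi p.
\end{equation}
For a real function we write $\osc=\max-\min$.

\begin{proposition}\label{propA}
For all $x_0,B\in\rr$ there is a unique $A=\mca(x_0,B)$ for which the solution with $x(0)=x_0$ satisfies (\ref{per}). The function $\mca$ is continuous and $2\pi$-periodic in $x_0$, and it is analytic if $v$ is. One has
\begin{equation}\label{deltaosc}
\Delta_r(B)=\osc\mca(\cdot,B).
\end{equation}
If $\Delta_r(B)>0$ for some $B$, then $\{\rho=r\}$ is a phase-lock area.
\end{proposition}

\begin{proof}
The variational equation gives $\partial x(T)/\partial A>0$, and $x(T)\to\pm\infty$ as $A\to\pm\infty$. The assertions about $\mca$ follow from this and the implicit function theorem. The level set $\{\rho=r\}$ is the region between the graphs of the continuous functions $\min\mca(\cdot,B)$ and $\max\mca(\cdot,B)$ of $B$. This gives the other assertions.
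\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{stair}, assuming Theorem \ref{width}]
By (\ref{limsup}), we have $\Delta_r(B_0)>0$ for some $B_0$. Proposition \ref{propA} yields Theorem \ref{main}. Choose $x_0,x_1$ with $\mca(x_0,B_0)\neq\mca(x_1,B_0)$. If $v$ is analytic, then $\mca(x_0,B)-\mca(x_1,B)$ is a non-zero analytic function on $\rr$, and it vanishes at each zero of $\Delta_r$. The corollary follows.
\end{proof}

\section{Lower bounds for phase-lock areas: Proof of Theorem \ref{width}}

We fix an admissible $f$ and the number $r=\frac pq$. After a shift of time and a change of parameters of the form $(A,B)\mapsto(A+a_0+B\bar f,\,cB)$, $c>0$, we may assume that
$$a_0=0,\qquad f=F',\qquad \min F=F(0)=-1,\qquad \max F=F(t_+)=1,$$
where $F$ is $2\pi$-periodic and $0<t_+<2\pi$. These changes do not affect (\ref{limsup}). The norm $\|\cdot\|$ is the supremum norm in $t$. Constants never depend on $B$.

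\subsection{Expansion of the width for large amplitudes}

For a $T$-periodic function $g$, let $\av g$ be its mean value, and let $Jg$ be the primitive of $g-\av g$ with zero mean. Explicitly,
\begin{equation}\label{kernel}
Jg(t)=\int_0^TK(t-s)g(s)\,ds,\qquad K(t)=\frac12-\frac tT\ \text{ for } 0<t<T,
\end{equation}
where $K$ is extended $T$-periodically. The operator $J$ commutes with translations. Since $K$ is odd, $\av{g\,Jh}=-\av{h\,Jg}$.

Set $\phi(t)=rt+BF(t)$. A function $x=\xi+\phi+u$, with $\xi$ constant and $u$ being $T$-periodic, satisfies (\ref{per}). It solves (\ref{fam}) with $A=r-W$ provided that
\begin{equation}\label{lind}
\dot u=v(\xi+\phi+u)-W .
\end{equation}
We normalize $\av u=0$ and solve (\ref{lind}) formally by $u=\sum_{n\geq1}u_n$, $W=\sum_{n\geq1}W_n$, the $n$-th terms being homogeneous of degree $n$ in $v$. This gives
\begin{equation}\label{rec}
\begin{gathered}
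W_n=W_n(\xi,B)=\av{g_n},\qquad u_n=Jg_n,\qquad g_1=v(\xi+\phi),\\
g_n=\sum_{j=1}^{n-1}\frac{v^{(j)}(\xi+\phi)}{j!}\sum_{n_1+\dots+n_j=n-1}u_{n_1}\cdots u_{n_j}\quad(n\geq2).
\end{gathered}
\end{equation}
For real $B$ with $|B|$ large put $\eta=(|B|^{-1}\log|B|)^{1/2}$.

\begin{lemma}\label{oscil}
Let $w$ be a continuous function on $S^1$ with zero mean. There is a constant $C$ such that for all large $|B|$, all $\xi\in\rr$, $t\in[0,T]$ and $P\in C^1[0,T]$
$$\Big|\int_0^tw(\xi+\phi(s))P(s)\,ds\Big|\leq C\big(\eta\|P\|+\eta^2\|\dot P\|\big).$$
\end{lemma}

\begin{proof}
Let $\delta(s)$ be the distance from $s$ to the zero set of $f$. The set $\{\delta\leq|B|^{-1/2}\}$ contributes $O(|B|^{-1/2}\|P\|)$. Its complement in $[0,t]$ is a union of a bounded number of intervals. The zeros of $f$ are simple, so on these intervals $|\dot\phi|=|r+Bf|\geq c|B|\delta$ with some $c>0$, while $\ddot\phi=O(|B|)$. Write $w(\xi+\phi)=\dot\phi^{-1}\frac d{ds}\tilde w(\xi+\phi)$, where $\tilde w$ is a periodic primitive of $w$, and integrate by parts. The boundary terms are $O(|B|^{-1/2}\|P\|)$. The remaining integral is at most
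$$C\int_{\delta>|B|^{-1/2}}\Big(\frac{\|P\|}{|B|\delta^2}+\frac{\|\dot P\|}{|B|\delta}\Big)ds
=O\big(|B|^{-1/2}\|P\|+\eta^2\|\dot P\|\big).$$
Since $|B|^{-1/2}\leq\eta$, the lemma follows.
\end{proof}

\begin{proposition}\label{expand}
For every $n\geq1$, as $|B|\to\infty$,
$$\Delta_r(B)=\osc_\xi(W_1+\dots+W_n)+O(\eta^{n+1}).$$
\end{proposition}

\begin{proof}
We first show by induction that, uniformly in $\xi$,
\begin{equation}\label{bounds}
|W_k|+\|u_k\|=O(\eta^k),\qquad \|\dot u_k\|=O(\eta^{k-1}).
\end{equation}
The function $g_k$ is a finite sum of terms $w(\xi+\phi)P$, where $w$ has zero mean. For $k=1$ we have $P=1$. For $k\geq2$ the induction hypothesis gives $\|P\|=O(\eta^{k-1})$ and $\|\dot P\|=O(\eta^{k-2})$. By Lemma \ref{oscil}, $\int_0^tg_k=O(\eta^k)$ on $[0,T]$, which is the first bound. The second one follows from $\dot u_k=g_k-W_k$.

Now put $x_\xi=\xi+\phi+u_1+\dots+u_{n+1}$ and $A_\xi=r-W_1-\dots-W_n$. Taylor's formula and (\ref{bounds}) give $v(x_\xi)=g_1+\dots+g_{n+1}+O(\eta^{n+1})$. Hence
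$$|\dot x_\xi-v(x_\xi)-A_\xi-Bf|\leq C\eta^{n+1},\qquad x_\xi(T)=x_\xi(0)+2\pi p.$$
By the comparison theorem, the solution of (\ref{fam}) starting at $x_\xi(0)$ is at least $x_\xi$ on $[0,T]$ if $A=A_\xi+C\eta^{n+1}$, and at most $x_\xi$ if $A=A_\xi-C\eta^{n+1}$. Therefore $|\mca(x_\xi(0),B)-A_\xi|\leq C\eta^{n+1}$. The map $\xi\mapsto x_\xi(0)$ is onto $\rr$, because it differs from the identity by a continuous periodic function. It remains to apply (\ref{deltaosc}).
\end{proof}

Let $\Sigma_{n,N}(B)$ be the coefficient of $e^{iN\xi}$ in the Fourier series of $W_1+\dots+W_n$. For $N\neq0$ its modulus does not exceed the oscillation of this sum. Since $\eta^{n+1}=o(|B|^{-n/2})$, we obtain the following criterion.

\begin{corollary}\label{crit}
Suppose that for some $N\neq0$ the function $\Sigma_{n,N}(B)$ is not $o(|B|^{-n/2})$ as $|B|\to\infty$, $B\in\rr$. Then (\ref{limsup}) holds.
\end{corollary}

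In two of the three cases below we check this condition on the imaginary axis.

\begin{lemma}\label{PL}
Let $\Sigma$ be an entire function with $|\Sigma(B)|\leq Ce^{\omega|\im B|}$. If $\Sigma(B)=o(|B|^{-n/2})$ as $|B|\to\infty$ along $\rr$, then $\Sigma(-i\beta)=o(\beta^{-n/2}e^{\omega\beta})$ as $\beta\to+\infty$.
\end{lemma}

\begin{proof}
The function $\Psi(B)=(1+iB)^{n/2}e^{-i\omega B}\Sigma(B)$ is holomorphic and of polynomial growth in the closed lower half-plane, and it is bounded on $\rr$. By the Phragm\'en--Lindel\"of principle it is bounded, so it is the Poisson integral of its boundary values. These tend to zero at infinity, whence $\Psi(-i\beta)\to0$.
\end{proof}

For $B=-i\beta$ one has $e^{ik\phi}=e^{ikrt}e^{k\beta F(t)}$. For $k>0$ set
$$I_k=\int_0^{2\pi}e^{ik\phi}dt,\qquad I_{-k}=\int_{-\pi}^{\pi}e^{-ik\phi}dt .$$
The global extrema of $F$ are unique and non-degenerate. So Laplace's method gives
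\begin{equation}\label{laplace}
I_{\pm k}\sim C_{\pm k}\,\beta^{-1/2}e^{k\beta}\quad\text{as }\beta\to+\infty,\qquad C_{\pm k}\neq0,
\end{equation}
and the integrals of $|e^{\pm ik\phi}|$ are of the same order.

\subsection{Resonances of the first and second orders}

\begin{proposition}\label{first}
If $\mcs$ contains a multiple of $q$, then (\ref{limsup}) holds with $n=1$.
\end{proposition}

\begin{proof}
Let $N>0$ be such a multiple. Then $\Sigma_{1,N}=a_N\av{e^{iN\phi}}$ is entire in $B$ and is bounded by $|a_N|e^{N|\im B|}$. At $B=-i\beta$ it equals $a_NI_N/2\pi$. Apply (\ref{laplace}), Lemma \ref{PL} and Corollary \ref{crit}.
\end{proof}

\begin{proposition}\label{second}
If $\mcs$ is infinite and contains no multiple of $q$, then (\ref{limsup}) holds with $n=2$.
\end{proposition}

\begin{proof}
Choose two positive elements $j_0<j_0+N$ of $\mcs$ with $q\mid N$. Since $a_N=0$, only $W_2=\av{v'(\xi+\phi)\,Jv(\xi+\phi)}$ contributes to $\Sigma=\Sigma_{2,N}$. Using the skew-symmetry of $J$, we group the two terms that contain $a_{N+j}a_{-j}$ and obtain
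$$\Sigma(B)=\sum_{j>-N/2}b_j\iint K(t-s)\,e^{ir((N+j)s-jt)}\,e^{iB\Phi_j(s,t)}\,ds\,dt .$$
Here the integrals are taken over the torus $(\rr/T\zz)^2$, and
$$b_j=-\frac iT(N+2j)\,a_{N+j}\,a_{-j},\qquad \Phi_j(s,t)=(N+j)F(s)-jF(t).$$
The $b_j$ decrease faster than any power of $j$, and $b_{j_0}\neq0$. Assume that $\Sigma(B)=o(|B|^{-1})$. We will deduce that $b_j=0$ for all $j\geq1$. By Corollary \ref{crit}, this contradiction will prove the proposition.

Fix $k\geq1$ and a smooth function $\chi$ with compact support in $(N,+\infty)$ such that $\chi(N+2k)=1$. Write $\chi(y)=\int\psi(\sigma)e^{i\sigma y}d\sigma$ with $\psi$ in the Schwartz class. Since $\Sigma$ is bounded on $\rr$, the function $\tilde\Sigma(B)=\int\psi(\sigma)\Sigma(B+\sigma)\,d\sigma$ is also $o(|B|^{-1})$. For $-N/2<j\leq0$ we have $\Phi_j\leq N$. Therefore
$$\tilde\Sigma(B)=\sum_{j\geq1}b_j\iint h_j\,e^{iB\Phi_j}\,ds\,dt,\qquad h_j=\chi(\Phi_j)\,K(t-s)\,e^{ir((N+j)s-jt)}.$$
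On the diagonal $s=t$, where $K$ jumps, one has $\Phi_j=NF\leq N$. So $h_j$ vanishes near the diagonal and is smooth on the torus, with $\|h_j\|_{C^2}=O(j^2)$.

The critical points of $F$ are non-degenerate. By van der Corput's lemma, $\int_0^te^{i\nu BF(s)}ds=O(|B|^{-1/2})$ uniformly in $t\in[0,T]$ and $\nu\in\zz\setminus\{0\}$. One integration by parts in each variable then gives $|\iint h_je^{iB\Phi_j}|\leq Cj^2|B|^{-1}$, with $C$ independent of $j$. By dominated convergence we may apply the stationary phase formula term by term. As $B\to+\infty$, we get
$$B\,\tilde\Sigma(B)=2\pi\sum_{j\geq1}c_j\sum_{(s,t)}\frac{e^{\frac{i\pi}4(\sgn F''(s)-\sgn F''(t))}}{|F''(s)F''(t)|^{1/2}}\,h_j(s,t)\,e^{iB\Phi_j(s,t)}+o(1),$$
where $c_j=b_j/\sqrt{j(N+j)}$, and $(s,t)$ runs over the finitely many pairs of critical points of $F$ in $\rr/T\zz$. The series converges absolutely, and its sum tends to zero. Multiply it by $e^{-iB(N+2k)}$ and take the mean over $B\in[0,+\infty)$. We find that the coefficients of the terms with
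\begin{equation}\label{freq}
\Phi_j(s,t)=NF(s)+j\big(F(s)-F(t)\big)=N+2k
\end{equation}
add up to zero. In all these terms $\chi(\Phi_j)=1$, and so $|h_j(s,t)|\leq\frac12$.

Consider first the $q^2$ pairs with $F(s)=1$, $F(t)=-1$. For them (\ref{freq}) means $j=k$, and the factors involving $F''$ coincide. The difference $s-t$ takes each of the values $t_++2\pi\nu$, $0\leq\nu<q$, exactly $q$ times modulo $T$. If $q\nmid k$, then $\zeta=e^{2\pi irk}\neq1$, and by (\ref{kernel})
$$\Big|\sum h_k(s,t)\Big|=q\,\Big|\sum_{\nu=0}^{q-1}\Big(\frac{t_+}T-\frac12+\frac\nu q\Big)\zeta^\nu\Big|=\frac q{|\zeta-1|}\geq\frac q2 .$$
For all the other critical pairs, $F(s)-F(t)\leq2\theta$ with a constant $\theta\in(0,1)$. Each of them satisfies (\ref{freq}) for at most one $j$, and this $j$ is at least $k/\theta$. Consequently,
\begin{equation}\label{dilate}
|c_k|\leq C\sup_{j\geq k/\theta}|c_j|,
\end{equation}
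where $C$ does not depend on $k$. If $q\mid k$, then $c_k=0$ and (\ref{dilate}) holds as well. Iterating (\ref{dilate}) $\nu$ times gives $|c_k|\leq C^\nu\sup\{|c_j|\mid j\geq\theta^{-\nu}\}$. The right-hand side tends to zero as $\nu\to\infty$, since the $c_j$ decrease faster than any power of $j$. Thus all the $c_k$ vanish, a contradiction.
\end{proof}

\subsection{Trigonometric polynomials}

\begin{proposition}\label{poly}
Let $v$ be non-sinusoidal, and let $\mcs$ be finite and contain no multiple of $q$. Then (\ref{limsup}) holds for some $n$ depending only on $r$ and on the two largest elements of $\mcs$.
\end{proposition}

Denote these two elements by $d>l>0$, and put
$$\gamma=\frac ld\in(0,1),\qquad \kappa=e^{2\pi ird}\neq1,\qquad \lambda=e^{2\pi irl}\neq1.$$
Let $h\geq2$ be the order of the root of unity $\kappa$. Note that $\lambda$ is a power of $\kappa$ if and only if $\lambda^h=1$.

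We now treat the $a_k$, $k\in\mcs$, as independent variables, and we allow $B$ to be complex. By (\ref{rec}), $W_n$ is a homogeneous polynomial of degree $n$ in the quantities $a_ke^{ik\xi}$. To a monomial $M=a_{k_1}\cdots a_{k_n}$ we assign its {\it index} $N(M)=\sum k_j$ and its {\it weight} $\omega(M)=\sum|k_j|$. Let $C[M](B)$ be its coefficient in $W_n(0,B)$. Then
\begin{equation}\label{monom}
\Sigma_{n,N}=\sum_{\deg M\leq n,\ N(M)=N}C[M]\,M,\qquad C[M](B)=O\big(e^{\omega(M)|\im B|}\big),
\end{equation}
and the functions $C[M]$ are entire. The estimate follows from (\ref{rec}) by induction, since $|e^{ik\phi}|\leq e^{|k||\im B|}$ and $J$ is bounded in the supremum norm.

We compute some of these coefficients. Let $\xi=0$ and set
$$\Gamma=Je^{id\phi},\qquad \alpha=i\,d\,a_d .$$
The shift $t\mapsto t+2\pi$ multiplies $\Gamma$ by $\kappa$ and multiplies $\Gamma^me^{ik\phi}$ by $e^{2\pi ir(md+k)}$. Hence
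\begin{equation}\label{select}
\av{\Gamma^me^{ik\phi}}=0\quad\text{unless}\quad q\mid md+k.
\end{equation}
In particular, $\dot\Gamma=e^{id\phi}$. We view $W$ as a formal series in the variables $a_k$, $k\neq d$, whose coefficients are formal series in $\alpha$. Its free term and its coefficients at $a_k$ and at $a_la_{-l}$ are denoted by $W^{(0)}$, $W^{(k)}$ and $W^{(l,-l)}$. The same notation applies to other series.

\begin{lemma}\label{coef}
There is a series $z=1+\sum_{j\geq1}z_j\alpha^j$, independent of $t$, with $z_j=O(\|\Gamma\|^j)$, such that for $k\in\mcs\setminus\{d\}$
\begin{equation}\label{Wk}
W^{(k)}=\sum_{m\geq0}\binom{1-k/d}m(-\alpha)^mz^{-k/d-m}\av{\Gamma^me^{ik\phi}}.
\end{equation}
If $\lambda^h\neq1$, then also
\begin{equation}\label{Wll}
W^{(l,-l)}=-i\,d\sum_{m\geq0,\ h\mid m}\Big(-\frac\alpha z\Big)^mE_m,
\end{equation}
where
\begin{equation}\label{Em}
\begin{gathered}
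E_m=\sum_{j+k=m}\pi_{jk}\,\av{\Gamma^ke^{-il\phi}\,J(\Gamma^je^{il\phi})},\\
\pi_{jk}=\binom{1-\gamma}j\binom{1+\gamma}k(2\gamma+j-k),\qquad j,k\geq0.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Consider the formal series $Z=e^{-idu}+\alpha\Gamma$, and put
$$P_k(Z,t)=e^{ik\phi}(Z-\alpha\Gamma)^{1-k/d}.$$
Equation (\ref{lind}) becomes
\begin{equation}\label{Zeq}
\dot Z=-i\,d\Big(\sum_{k\neq d}a_kP_k(Z,t)-W\cdot(Z-\alpha\Gamma)\Big).
\end{equation}
The mean of the left-hand side is zero. The free term of (\ref{Zeq}) thus gives $W^{(0)}=0$, and then $z=Z^{(0)}$ does not depend on $t$. The condition $\av u=0$ yields $\log z=\sum_{j\geq1}\frac1j(\alpha/z)^j\av{\Gamma^j}$. So $z_j$ is a universal linear combination of the products $\av{\Gamma^{j_1}}\cdots\av{\Gamma^{j_\nu}}$ with $j_1+\dots+j_\nu=j$. This proves the bound on $z_j$.

Below, $P_k$ and its derivative $P_k'$ in $Z$ are evaluated at $Z=z$. The coefficient of (\ref{Zeq}) at $a_k$ is
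$$\dot Z^{(k)}=-i\,d\big(P_k-W^{(k)}(z-\alpha\Gamma)\big).$$
Taking the mean, we get $zW^{(k)}=\av{P_k}$, which is (\ref{Wk}).

Let $\lambda^h\neq1$. Then $q\nmid md\pm l$ for all $m$. By (\ref{select}), the series $P_{\pm l}$ and $P_{\pm l}'$ have zero mean. Hence $W^{(\pm l)}=0$, and $Z^{(\pm l)}+i\,d\,JP_{\pm l}$ does not depend on $t$. The mean of the coefficient of (\ref{Zeq}) at $a_la_{-l}$ now gives
$$zW^{(l,-l)}=\av{P_{-l}'Z^{(l)}+P_l'Z^{(-l)}}=-i\,d\,\av{P_{-l}'\,JP_l-P_{-l}\,JP_l'}.$$
Expand $P_{\pm l}$ by the binomial formula. Since $(1+\gamma-k)-(1-\gamma-j)=2\gamma+j-k$, we obtain the sum (\ref{Wll}) taken over all $m\geq0$. The shift by $2\pi$ multiplies the functions averaged in $E_m$ by $\kappa^m$, so $E_m=0$ unless $h\mid m$.
\end{proof}

For $k=-d$ the sum (\ref{Wk}) has only the terms $m=0,1,2$, and the first and the last of them vanish by (\ref{select}). Thus $W^{(-d)}=-2\alpha\av{\Gamma e^{-id\phi}}$, and
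\begin{equation}\label{mob}
C[a_d^{m+1}a_{-d}]\equiv0\quad\text{for all } m\geq1.
\end{equation}
This is the form in which the quantization effect enters the proof.

To describe $E_m$ for imaginary $B$ we need a probability measure $\mu$ on $(0,1)$. It is the image of $\sqrt{\gamma/\pi}\,e^{-\gamma y^2}dy$ under the map
$$y\mapsto\tau(y)=\frac1{\sqrt\pi}\int_{-\infty}^ye^{-s^2}ds,\qquad y\in\rr.$$
It is invariant under $\tau\mapsto1-\tau$. Assuming $\lambda^h\neq1$, set
\begin{equation}\label{em}
\mu_j=\int_0^1\big(1+(\kappa-1)\tau\big)^jd\mu(\tau),\qquad e_m=\sum_{j+k=m}\frac{\pi_{jk}\,\mu_j}{\lambda\kappa^j-1}.
\end{equation}

\begin{lemma}\label{asym}
Let $B=-i\beta$, $\beta\to+\infty$. Then $\|\Gamma\|=O(|I_d|)$. If $\kappa^m=\lambda$, then
\begin{equation}\label{as1}
\av{\Gamma^me^{-il\phi}}=\frac1{2\pi}\Big(\frac{I_d}{\kappa-1}\Big)^mI_{-l}\,(1+o(1)).
\end{equation}
If $\lambda^h\neq1$ and $h\mid m$, then
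\begin{equation}\label{as2}
E_m=\frac1{2\pi}\Big(\frac{I_d}{\kappa-1}\Big)^mI_l\,I_{-l}\,(e_m+o(1)).
\end{equation}
\end{lemma}

\begin{proof}
We have $(\kappa-1)\Gamma(0)=\Gamma(2\pi)-\Gamma(0)=I_d$. So the function
$$G(t)=\frac{\kappa-1}{I_d}\,\Gamma(t)=1+\frac{\kappa-1}{I_d}\int_0^te^{id\phi}ds$$
is bounded uniformly in $\beta$, and it tends to $1$ uniformly on a fixed neighborhood of $t=0$.

The functions averaged in (\ref{as1}) and (\ref{as2}) are $2\pi$-periodic, so we can average them over $[-\pi,\pi]$. On this segment the complex measures $I_{-l}^{-1}e^{-il\phi}dt$ have total mass $1$ and bounded total variation. Their variation outside any neighborhood of $0$ tends to zero. This proves (\ref{as1}).

Let now $\lambda^h\neq1$, and put $H_j=I_l^{-1}J(G^je^{il\phi})$. The shift by $2\pi$ multiplies $H_j$ by $\lambda\kappa^j\neq1$, and $\dot H_j=I_l^{-1}G^je^{il\phi}$. Hence
$$(\lambda\kappa^j-1)H_j(0)=I_l^{-1}\int_0^{2\pi}G^je^{il\phi}dt.$$
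Substitute $t=t_++y\,\big(\frac12d\beta|F''(t_+)|\big)^{-1/2}$. On $[0,2\pi]$ one has $F(t)\leq1-c(t-t_+)^2$ with some $c>0$. By dominated convergence, the densities of the measures $I_d^{-1}e^{id\phi}dt$ and $I_l^{-1}e^{il\phi}dt$ on $[0,2\pi]$, written in the variable $y$, converge in $L^1(\rr)$ to $\pi^{-1/2}e^{-y^2}$ and $\sqrt{\gamma/\pi}\,e^{-\gamma y^2}$ respectively. Therefore $G\to1+(\kappa-1)\tau(y)$, and $H_j(0)\to\mu_j/(\lambda\kappa^j-1)$. The functions $H_j$ are bounded uniformly in $\beta$, and $H_j-H_j(0)\to0$ uniformly near $0$. Integrating $G^kH_j$ against $I_{-l}^{-1}e^{-il\phi}dt$ gives (\ref{as2}).
\end{proof}

The next lemma is proved in Subsection 2.4.

\begin{lemma}\label{key}
If $\lambda^h\neq1$, then $e_m\neq0$ for some positive multiple $m$ of $h$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{poly}]
We will find a monomial $M_0$, of degree $n$, index $N\neq0$ and weight $\omega$, with the following two properties.
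\begin{itemize}
\item[(i)] $C[M_0](-i\beta)\sim c\,\beta^{-n/2}e^{\omega\beta}$ as $\beta\to+\infty$, with $c\neq0$.
\item[(ii)] $C[M]\equiv0$ for every other monomial $M$ with $\deg M\leq n$, $N(M)=N$ and $\omega(M)\geq\omega$.
\end{itemize}
This suffices. Indeed, the value of $M_0$ at the Fourier coefficients of $v$ is non-zero. By (\ref{monom}), the function $\Sigma_{n,N}$ is $O(e^{\omega|\im B|})$, and $\Sigma_{n,N}(-i\beta)\sim cM_0\beta^{-n/2}e^{\omega\beta}$. Lemma \ref{PL} and Corollary \ref{crit} then give (\ref{limsup}).

To check (ii) we use that the positive subscripts of $M$ add up to $\frac12(\omega(M)+N(M))$, and the moduli of the negative ones add up to $\frac12(\omega(M)-N(M))$.

{\it Case 1: $\lambda^h=1$.} Let $m$ be the least non-negative integer with $\kappa^m=\lambda$. Then $m\geq1$. Take
$$M_0=a_d^ma_{-l},\qquad n=m+1,\quad N=md-l,\quad \omega=md+l.$$
By (\ref{select}), the terms of (\ref{Wk}) for $k=-l$ that precede the $m$-th one vanish. So
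$$C[M_0]=\binom{1+\gamma}m(-i\,d)^m\av{\Gamma^me^{-il\phi}}.$$
The binomial coefficient is non-zero because $\gamma\notin\zz$. Now (i) follows from (\ref{as1}) and (\ref{laplace}).

Let $\deg M\leq n$, $N(M)=N$, $\omega(M)\geq\omega$. The positive subscripts of $M$ add up to at least $md$, and there is at least one negative subscript. Hence there are exactly $m$ positive subscripts, all equal to $d$, and $M=M_0$. This proves (ii).

{\it Case 2: $\lambda^h\neq1$.} Let $m$ be the least positive multiple of $h$ with $e_m\neq0$, which exists by Lemma \ref{key}. Take
$$M_0=a_d^ma_la_{-l},\qquad n=m+2,\quad N=md,\quad \omega=md+2l.$$
The term of (\ref{Wll}) containing $E_0$ does not depend on $\alpha$. So Lemma \ref{coef} gives
$$C[M_0]=(-i\,d)^{m+1}E_m+\sum_{0<m'<m,\ h\mid m'}O\big(\|\Gamma\|^{m-m'}|E_{m'}|\big).$$
For $B=-i\beta$ the last sum is $o(|I_d^mI_lI_{-l}|)$, by Lemma \ref{asym} and the minimality of $m$. Now (i) follows from (\ref{as2}) and (\ref{laplace}).

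Let $\deg M\leq n$, $N(M)=N$, $\omega(M)\geq\omega$. The positive subscripts of $M$ add up to at least $md+l$, and the moduli of the negative ones add up to at least $l$. Hence there are exactly $m+1$ positive subscripts and one negative subscript. As $\mcs$ has no elements strictly between $l$ and $d$, the negative one is $-d$ or $-l$. If it is $-d$, then $M=a_d^{m+1}a_{-d}$, and $C[M]\equiv0$ by (\ref{mob}). If it is $-l$, the differences $d-k$ over the positive subscripts $k$ add up to $d-l$. Each non-zero difference is at least $d-l$, so $M=M_0$. This proves (ii).

In both cases $n$ depends only on $d$, $l$ and $r$.
\end{proof}

\subsection{Non-vanishing of the Gaussian sums. End of the proof}

The proof of Lemma \ref{key} rests on the branching at $x=0$ of the function
$$S(x)=\int_0^1(x+\tau)^{1-\gamma}d\mu(\tau),\qquad \re x>0 .$$
All powers below are principal ones, unless they are obtained by analytic continuation.

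\begin{lemma}\label{monod}
There are $\varepsilon>0$ and $c\neq0$ with the following property. The function $S$ continues analytically from the half-disk $D_0=\{|x|<\varepsilon,\ \re x>0\}$ along every path in $\{0<|x|<\varepsilon\}$. The branch $S^{[n]}$ obtained after $n$ counterclockwise turns around $0$ satisfies
$$n^{-\frac{1+\gamma}2}S^{[n]}(x)\to cx\quad\text{uniformly on $D_0$, as } n\to+\infty.$$
\end{lemma}

\begin{proof}
Write $d\mu=\tau^{\gamma-1}L(\zeta)\,d\tau$, where $\tau=e^{-\zeta}$. We claim that $L$ extends holomorphically to a half-plane $\re\zeta\geq\zeta_0>0$, and that in this half-plane
\begin{equation}\label{Las}
L(\zeta)\sim c_0\,\zeta^{-\frac{1-\gamma}2}\quad\text{as }\zeta\to\infty,\qquad c_0\neq0.
\end{equation}
By definition, $d\mu/d\tau=\sqrt\gamma\,e^{(1-\gamma)y^2}$ at the point $\tau=\tau(y)$. For $y=-\sqrt Q<0$ we have
$$\tau(y)=e^{-Q}R(Q),\qquad R(Q)=\frac1{2\sqrt\pi}\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{Q+s}}.$$
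Thus $L(\zeta)=\sqrt\gamma\,R(Q)^{1-\gamma}$, where $Q$ is the solution of
\begin{equation}\label{Qeq}
Q-\log R(Q)=\zeta.
\end{equation}
The function $R$ is holomorphic in the sector $|\arg Q|<\frac{3\pi}4$. By dominated convergence, $R(Q)\sim(4\pi Q)^{-1/2}$ as $Q\to\infty$ in this sector. If $\re\zeta$ is large, the disk $|Q-\zeta|\leq\frac12|\zeta|$ lies in the sector, and $\log R=O(\log|\zeta|)$ on this disk. By Rouch\'e's theorem, (\ref{Qeq}) has exactly one root $Q(\zeta)$ in the disk, and this root is simple. It is holomorphic in $\zeta$, it is real for real $\zeta$, and $Q(\zeta)\sim\zeta$. The claim follows.

Put $\varepsilon=e^{-\zeta_0}$. The part of the integral $S$ over $[\varepsilon,1]$ is a holomorphic function $H(x)$ in the whole disk $|x|<\varepsilon$, and it is bounded there. For $\vartheta\in\rr$ and $x\in D_\vartheta=e^{i\vartheta}D_0$ define
$$S_\vartheta(x)=H(x)+\int(1+xe^\zeta)^{1-\gamma}e^{-\zeta}L(\zeta)\,d\zeta ,$$
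where the path goes vertically from $\zeta_0$ to $\zeta_0-i\vartheta$ and then horizontally to the right, to infinity. On the vertical part $|xe^\zeta|<1$, and on the horizontal part $\re(xe^\zeta)>0$. So the principal power is well defined, and the integrand is $O(e^{-\gamma\re\zeta})$. Clearly $S_0=S$. If $|\vartheta-\vartheta'|<\pi$ and $x\in D_\vartheta\cap D_{\vartheta'}$, then $\re(xe^\zeta)>0$ in the half-strip between the two horizontal rays, and $S_\vartheta(x)=S_{\vartheta'}(x)$ by Cauchy's theorem. This gives the analytic continuation, with $S^{[n]}=S_{2\pi n}$.

The horizontal part of the integral is bounded uniformly in $n$ and $x$. On the vertical line, the bounded function $(1+xe^\zeta)^{1-\gamma}e^{-\zeta}$ is $2\pi i$-periodic, with mean value $(1-\gamma)x$. By (\ref{Las}), on the $j$-th period below $\zeta_0$ one has $L=c_1j^{-\frac{1-\gamma}2}(1+o(1))$ as $j\to\infty$, where $c_1\neq0$. Hence this period contributes
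$$\big(-2\pi i\,c_1(1-\gamma)x+o(1)\big)\,j^{-\frac{1-\gamma}2},$$
uniformly in $x\in D_0$. Summation over $j=1,\dots,n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
In this proof $z$ is a complex variable. For $\nu\in\zz/h\zz$ and $\re z>1$ put
$$X_\nu(z)=\int_0^1\Big(z-\kappa^\nu\big(1+(\kappa-1)\tau\big)\Big)^{1-\gamma}d\mu(\tau),$$
$$Y_\nu(z)=(z-\kappa^\nu)^{1+\gamma},\qquad V_\nu=\sum_{s=0}^{h-1}\lambda^sY_{\nu-s}.$$
By the binomial formula,
$$X_\nu=\sum_{j\geq0}\binom{1-\gamma}j(-\kappa^\nu)^j\mu_j\,z^{1-\gamma-j},\qquad
V_\nu=\sum_{k\geq0}\binom{1+\gamma}k(-\kappa^\nu)^k\frac{\lambda^h-1}{\lambda\kappa^{-k}-1}\,z^{1+\gamma-k}.$$
In a sum over $\nu$ of products of these series only the terms with $h\mid j+k$ survive, and for them $\kappa^{-k}=\kappa^j$. Comparing with (\ref{Em}) and (\ref{em}), we get
$$\sum_\nu(X_\nu V_\nu'-X_\nu'V_\nu)=h(\lambda^h-1)\sum_{m\geq0,\ h\mid m}(-1)^me_m\,z^{1-m}.$$
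Suppose that the lemma is false. Then
\begin{equation}\label{ident}
\sum_\nu(X_\nu V_\nu'-X_\nu'V_\nu)=\mathrm{const}\cdot z .
\end{equation}

The function $X_\nu$ is an integral along the chord $[\kappa^\nu,\kappa^{\nu+1}]$ of the unit circle. So it is holomorphic at $z=1$, unless $\nu=0$ or $\nu=-1$. These two residues are distinct, since $h\geq2$. For them, using the symmetry of $\mu$ in the second formula, we have
$$X_0(z)=(1-\kappa)^{1-\gamma}S\Big(\frac{z-1}{1-\kappa}\Big),\qquad
X_{-1}(z)=(1-\bar\kappa)^{1-\gamma}S\Big(\frac{z-1}{1-\bar\kappa}\Big).$$
These formulas hold in a small disk $U$ centered at a real point slightly greater than $1$. We choose $U$ so that both arguments of $S$ lie in $D_0$, which is possible because $\re(1-\kappa)>0$.

Continue the identity (\ref{ident}) from $U$ along $n$ counterclockwise turns around $z=1$, where $n$ is a multiple of $d$. Since $n\gamma\in\zz$, all the $V_\nu$ return to their initial branches. So do the $X_\nu$ with $\nu\neq0,-1$. Divide by $n^{\frac{1+\gamma}2}$ and let $n\to\infty$. By Lemma \ref{monod}, the normalized branches of $X_0$ and $X_{-1}$ converge in $U$, together with their derivatives, to $c(1-\kappa)^{-\gamma}(z-1)$ and $c(1-\bar\kappa)^{-\gamma}(z-1)$. In the limit we obtain
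$$(z-1)V'-V=0,\qquad\text{where } V=\sigma_0V_0+\sigma_1V_{-1},\quad \sigma_0=(1-\kappa)^{-\gamma},\quad \sigma_1=(1-\bar\kappa)^{-\gamma}.$$
Hence $V''=0$. The functions $Y_\nu''=\gamma(1+\gamma)(z-\kappa^\nu)^{\gamma-1}$ are linearly independent, because their finite singular points are distinct. So all the coefficients of $V$, as a combination of the $Y_\nu$, vanish. The coefficients at $Y_0$ and $Y_{-1}$ give
$$\sigma_0+\lambda^{h-1}\sigma_1=0,\qquad \lambda\sigma_0+\sigma_1=0 .$$
Thus $(1-\lambda^h)\sigma_0=0$, which contradicts $\lambda^h\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
If $\mcs$ contains a multiple of $q$, Proposition \ref{first} gives (\ref{limsup}) with $n=1$, and hence with $n=2$. Suppose that it does not. If $\mcs$ is infinite, Proposition \ref{second} gives (\ref{limsup}) with $n=2$. If $\mcs$ is finite, Proposition \ref{poly} applies. In each case $n$ does not depend on $f$. This completes the proof of Theorem \ref{width}, and with it the proofs of Theorem \ref{main} and Corollary \ref{stair}.
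\end{proof}

\end{document}
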